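\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bes}{{}_0F_1}
\newcommand{\HBes}{{}_0\widetilde{F}_1}
\newcommand{\Kum}{{}_1F_1}
\newcommand{\Gau}{{}_2F_1}

\title[Bessel functions of real matrix argument]{On gamma factors and determinantal formulas for Bessel functions of real matrix argument}
\author{Claude}
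\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the square of Herz's Bessel function of a real symmetric $n\times n$ matrix as an $n\times n$ determinant of one-dimensional integrals of classical Bessel functions. In particular, we evaluate the Br\'ezin--Gross--Witten integral over the orthogonal group for an arbitrary external matrix. Bessel functions of matrix argument are analogs of the matrix Kloosterman sums treated by Carmon--Zelingher. We derive the formula from the multiplicativity of gamma factors. We also give determinantal formulas for the squares of the Gauss and Kummer functions of real matrix argument.
\end{abstract}

\maketitle

\section{Introduction}

Many integrals over classical groups and over cones of positive matrices are hypergeometric functions of matrix argument. These functions were introduced by Herz~\cite{Herz}. They describe the non-null distributions of multivariate statistics~\cite{James, Muirhead}, and they occur in physics as partition functions with an external field~\cite{BRT, SV}. The basic example is the Bessel function $\Bes(c;X)$. It is the Laplace transform of the invariant measure on a Stiefel manifold, the normalizing constant of the matrix Fisher distribution, and the non-elementary factor of the noncentral Wishart density.

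There is one theory for Hermitian matrices and another for real symmetric matrices. In the Hermitian theory the functions are determinants of functions of one variable. In the real theory, which is the one needed in statistics, the lack of such a formula is a long-standing difficulty. The purpose of this paper is to supply one. We first describe what was known.

\subsection{Known formulas}

For a partition $\lambda$ with at most $n$ parts, put
\[
(a)_\lambda=\prod_{i=1}^n\Big(a-\frac{i-1}{2}\Big)_{\lambda_i},\qquad [a]_\lambda=\prod_{i=1}^n(a-i+1)_{\lambda_i},
\]
where $(a)_k=\Gamma(a+k)/\Gamma(a)$ for $k\in\Z$. Let $s_\lambda$ be the Schur polynomial, and let $h_\lambda$ be the product of the hook lengths of $\lambda$. Let $C_\lambda$ be the zonal polynomial, normalized by $\sum_{|\lambda|=k}C_\lambda(X)=(\tr X)^k$. Symmetric functions are evaluated at a matrix through its eigenvalues.

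\subsubsection{Hermitian matrices}
The Hermitian Bessel function is
\[
\HBes(b;Z)=\sum_\lambda\frac{s_\lambda(Z)}{[b]_\lambda\, h_\lambda}.
\]
If $z_1,\dots,z_n$ are the eigenvalues of $Z$, then
\begin{equation}\label{eq:hermitian}
\HBes(b;Z)\prod_{i<j}(z_i-z_j)=\det\big(z_j^{\,n-i}\,\Bes(b-i+1;z_j)\big)_{i,j=1}^n .
\end{equation}
For the unitary group integral this is due to Brower--Rossi--Tan~\cite{BRT}. Gross--Richards~\cite{GR} proved formulas of this shape for all Hermitian hypergeometric functions.

\subsubsection{Real symmetric matrices}
The real hypergeometric functions are
\[
{}_pF_1(a_1,\dots,a_p;c;X)=\sum_\lambda\frac{(a_1)_\lambda\cdots(a_p)_\lambda}{(c)_\lambda}\,\frac{C_\lambda(X)}{|\lambda|!}.
\]
The cases $p=0,1,2$ are named after Bessel, Kummer and Gauss. Closed formulas were known in the following situations.
\begin{itemize}
\item For $n=2$, and for the group $\mathrm{SO}(3)$, the Bessel function reduces to a single integral~\cite{Herz, Wood}.
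\item There are Pfaffian formulas when $X$ is scalar~\cite{GuR, SV}, and for the Bessel function when the eigenvalues of $X$ come in equal pairs~\cite{AK, NN}.
\item For the Kummer and Gauss functions with an upper parameter $a\in\frac12\Z$, there are Selberg-type integrals~\cite{Kaneko}. De Bruijn's formula~\cite{deBruijn} turns them into Pfaffians whose size grows with $|a|$; see also~\cite{WKG}.
\end{itemize}
In general one has had to truncate the zonal series~\cite{KE}, use Laplace approximations~\cite{BW}, or integrate a holonomic system of rank $2^n$~\cite{HNTT}. We know of no earlier determinantal or Pfaffian formula for general $X$ and general parameters.

\subsubsection{Matrix Kloosterman sums}
Herz wrote $\Bes(c;X)$ as a multiple of the integral $\int e^{\tr(S+XS^{-1})}(\det S)^{-c}\,dS$ over complex symmetric matrices with fixed real part. The same expression, summed over $\GL_n(\mathbb{F}_q)$, is a twisted matrix Kloosterman sum. Carmon--Zelingher~\cite{CZ} study such a sum as a class function that acts on each irreducible representation by a gamma factor. Products of gamma factors then correspond to convolutions. The multiplicativity of the gamma factor corresponds to a reduction to smaller matrices; see also~\cite{Zelingher}.

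There is a similar correspondence over $\R$ and $\C$, where the gamma factors are the symbols $(a)_\lambda$ and $[a]_\lambda$. Their multiplicativity has three consequences. It gives \eqref{eq:hermitian}. It gives a duplication formula that links the complex factor with two real ones. It also makes the quotient $(c-\frac12)_\lambda/(c)_\lambda$ the gamma factor of a kernel supported on rank one perturbations of the identity. Together these express the \emph{square} of the real Bessel function through the Hermitian one (Theorem~\ref{thm:square}).

\subsection{Main results}

\subsubsection{The Bessel function}

\begin{theorem}\label{thm:bessel}
Let $\re c>n/2$. Suppose that $X$ has eigenvalues $x_1>\dots>x_n>0$, and put $x_{n+1}=0$. Then
\[
\Bes(c;X)^2=\frac{\Gamma(c)\,(\det X)^{\frac{n+1}{2}-c}}{\pi^{n/2}\,\Gamma(c-\frac n2)}\,
\det\left(\int_{x_{j+1}}^{x_j}\frac{z^{c+\frac n2-1-i}\,\Bes(2c-i;4z)}{\sqrt{|\det(z-X)|}}\,dz\right)_{i,j=1}^n .
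\]
\end{theorem}

For $n=1$ this is Neumann's integral for the square of a Bessel function.

A second form of the formula makes no assumption on the eigenvalues. Write $\det(1-tX)=\sum_{r=0}^n(-1)^re_rt^r$. For $1\le j\le n$, let $(u^{(j)}_k)_{k\ge-n}$ be the solution of
\begin{equation}\label{eq:recurrence}
\sum_{r=0}^n(-1)^re_r\Big(c+k-\frac r2\Big)u_{k-r}=0\qquad(k\ge0)
\end{equation}
with $u^{(j)}_{-i}=\delta_{ij}$ for $1\le i\le n$.

\begin{theorem}\label{thm:series}
Suppose that $2c$ is not an integer $\le n$. Then for every complex $n\times n$ matrix $X$,
\[
\Bes(c;X)^2=\det\left(\sum_{k=0}^\infty\frac{4^k\,u^{(j)}_{k-i}}{k!\,(2c-i)_k}\right)_{i,j=1}^n .
\]
\end{theorem}

The square determines $\Bes(c;X)$, since this function is entire and equals $1$ at $X=0$.

\subsubsection{Integrals over orthogonal groups}
For $N\ge n$, let $V_{N,n}$ be the set of real $N\times n$ matrices $H$ with $H^\T H=1$. Let $dH$ be its invariant probability measure, and let $I_\nu$ be the modified Bessel function. The case $N=n$ of the next theorem is the Br\'ezin--Gross--Witten integral over $\mathrm{O}(n)$.

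\begin{theorem}\label{thm:bgw}
Let $M$ be a real $N\times n$ matrix with singular values $s_1>\dots>s_n>0$, and put $s_{n+1}=0$. Then
\begin{multline*}
\left(\int_{V_{N,n}}e^{\tr M^\T H}\,dH\right)^2\\
=\frac{A_{N,n}}{(s_1\cdots s_n)^{N-n-1}}
\det\left(\int_{s_{j+1}}^{s_j}\frac{t^{n-i}\,I_{N-i-1}(2t)\,dt}{\sqrt{\prod_{l=1}^n|t^2-s_l^2|}}+\frac{\delta_{iN}\,\delta_{jN}}{s_1\cdots s_n}\right)_{i,j=1}^n,
\end{multline*}
where $A_{N,n}=2^{N-1}\pi^{-(n+1)/2}\,\Gamma(\frac N2)\,\Gamma(\frac{N-n+1}{2})\prod_{i=1}^{n-1}\Gamma(N-i)$.
\end{theorem}

Matrices with repeated or vanishing singular values are covered by continuity.

\subsubsection{The functions of Gauss and Kummer}
Once the shape of the answer is known, it can be extended to the Gauss function. The proof is different and goes through Selberg-type integrals.

\begin{theorem}\label{thm:gauss}
Suppose that $X$ has eigenvalues $1>x_1>\dots>x_n>0$, and put $x_0=1$ and $x_{n+1}=0$. In the region $\re c>n/2$, $|\re(c-a-b)|<1/2$, we have the equality of meromorphic functions
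\begin{multline*}
\Gau(a,b;c;X)^2=B\,(\det X)^{\frac{n+1}{2}-c}\det(1-X)^{c-a-b}\\
\times\det\left(\int_{x_{j+1}}^{x_j}\frac{z^{c+\frac n2-1-i}\,\Gau(2a-i,2b-i;2c-i;z)}{(1-z)^{c-a-b+\frac12}\sqrt{|\det(z-X)|}}\,dz\right)_{i,j=0}^n,
\end{multline*}
where
\[
B=\frac{\Gamma(a+\frac12)\,\Gamma(b+\frac12)\,\Gamma(c-a+\frac12)\,\Gamma(c-b+\frac12)\,\cos\pi(c-a-b)}{\pi^{(n+3)/2}\,\Gamma(c+\frac12)\,\Gamma(c-\frac n2)}.
\]
\end{theorem}

Theorem~\ref{thm:formal} gives a power series version in which $a,b,c$ are indeterminates, and the corresponding formula for the Kummer function.

We do not treat functions of two matrix arguments. We also do not treat the finite field analog of $\Bes(c;X)$, which is the symplectic Kloosterman sum (see~\cite{Felber}).

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the classical results that we use. In Section~\ref{sec:gamma} we study the gamma factors and relate the real and Hermitian Bessel functions. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:bessel}--\ref{thm:bgw}. Section~\ref{sec:gauss} treats the functions of Gauss and Kummer.

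\section{Zonal polynomials and random matrices}\label{sec:prelim}

In this section we fix notation and state four groups of known facts.

\subsection{Zonal polynomials}
The $C_\lambda$ form a basis of the symmetric polynomials in $n$ variables, and their coefficients are non-negative. For small $X$ we have~\cite[Chapter 7]{Muirhead}
\begin{equation}\label{eq:binomial}
\det(1-X)^{-a}=\sum_\lambda(a)_\lambda\frac{C_\lambda(X)}{|\lambda|!}.
\end{equation}

\subsection{Gaussian matrices and Stiefel manifolds}
Let $N,m\ge n$. Throughout, $G$ is an $N\times n$ matrix of independent standard real Gaussians, and $Z$ is an $m\times n$ matrix of independent standard complex Gaussians, so that $\E|Z_{ij}|^2=1$. Write
\[
G=H\,(G^\T G)^{1/2},\qquad Z=U\,(Z^*Z)^{1/2}.
\]
In each product the two factors are independent. The matrices $H$ and $U$ are uniformly distributed on the real and complex Stiefel manifolds. We have~\cite{James}, \cite[Chapter 7]{Muirhead}
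\begin{align}
\E\,C_\lambda(\tfrac12YG^\T G)&=(\tfrac N2)_\lambda\,C_\lambda(Y),\label{eq:wishart}\\
\E\,e^{\tr M^\T H}&=\Bes(\tfrac N2;\tfrac14M^\T M),\label{eq:stiefel}\\
\E\,e^{2\re\tr M^*U}&=\HBes(m;M^*M).\label{eq:cstiefel}
\end{align}
Here $Y$ is real symmetric. The matrix $M$ is real of size $N\times n$ in \eqref{eq:stiefel}, and complex of size $m\times n$ in \eqref{eq:cstiefel}.

\subsection{Polynomials on complex symmetric matrices}\label{sec:hua}
The group $\GL_n(\C)$ acts on polynomials in a complex symmetric matrix $S$ by $(\pi(g)p)(S)=p(g^\T Sg)$. This space is the direct sum of irreducible subspaces $\mathcal P_\lambda$ of highest weight $2\lambda$, each occurring once. The Fischer norm $\|\cdot\|$ is invariant under $\mathrm U(n)$. For real symmetric $Y$, the component $K_{\lambda,Y}\in\mathcal P_\lambda$ of the function $S\mapsto e^{\tr YS}$ satisfies
\begin{equation}\label{eq:fischer}
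\|K_{\lambda,Y}\|^2=\frac{C_\lambda(Y^2)}{|\lambda|!}.
\end{equation}
See~\cite[Chapter XI]{FK}.

\subsection{The Dixon--Anderson distribution}\label{sec:da}
Let $y_0>\dots>y_m$. Let $(\rho_0,\dots,\rho_m)$ have the Dirichlet distribution with parameters $\sigma_0,\dots,\sigma_m>0$. The zeros $z_1>\dots>z_m$ of $\sum_j\rho_j/(z-y_j)$ satisfy $y_{i-1}>z_i>y_i$. Their density is~\cite{Anderson}, \cite[Section 4.2]{Forrester}
\begin{equation}\label{eq:da}
\frac{\Gamma(\sum_j\sigma_j)}{\prod_j\Gamma(\sigma_j)}\prod_{j<k}(y_j-y_k)^{1-\sigma_j-\sigma_k}\prod_{i<l}(z_i-z_l)\prod_{i,j}|z_i-y_j|^{\sigma_j-1}.
\end{equation}
Each $z_i$ ranges over its own interval. Hence the integral of \eqref{eq:da}, which is $1$, is a constant times a determinant of single integrals. Put
\[
g(z)=\det(1-X/z)=z^{-n}\det(z-X).
\]
Give the weight $\frac12$ to each eigenvalue $x_j$ and the weight $c-\frac n2>0$ to the point $0$. This yields
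\begin{equation}\label{eq:da1}
\det\left(\int_{x_{j+1}}^{x_j}\frac{z^{c-1-i}\,dz}{\sqrt{|g(z)|}}\right)_{i,j=1}^n=\frac{\pi^{n/2}\,\Gamma(c-\frac n2)}{\Gamma(c)}(\det X)^{c-\frac{n+1}2}=:\Omega .
\end{equation}
If $x_1<1$, we may add the point $x_0=1$ with a weight $d-c>0$. This yields
\begin{equation}\label{eq:da2}
\det\left(\int_{x_{j+1}}^{x_j}\frac{z^{c-1-i}(1-z)^{d-c-1}\,dz}{\sqrt{|g(z)|}}\right)_{i,j=0}^n=\Omega\,\frac{\Gamma(c)\Gamma(d-c)}{\Gamma(d)}\det(1-X)^{d-c-\frac12}.
\end{equation}

\section{Gamma factors}\label{sec:gamma}

For $\re c>n/2$ and a symmetric function $\phi$ of $n$ variables, define
\[
\mathcal Q_c\phi(X)=\frac{\Gamma(c)}{\pi^{n/2}\,\Gamma(c-\frac n2)}\int_{v\in\R^n,\ |v|<1}\phi\big(X(1-vv^\T)\big)\,(1-|v|^2)^{c-\frac n2-1}\,dv .
\]
This section is devoted to the following identity.

\begin{theorem}\label{thm:square}
Let $\re c>n/2$, and put $\phi(Y)=\HBes(2c-1;4Y)$. Then for every real symmetric $X$,
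\[
\Bes(c;X)^2=\mathcal Q_c\phi(X).
\]
\end{theorem}

We prepare for the proof by computing the complex and real gamma factors.

\subsection{The complex gamma factor}

\subsubsection{Non-abelian gamma integrals}
The following classical lemma is the analog over $\C$ of the multiplicativity of non-abelian Gauss sums in~\cite[Section 3.1]{CZ}.

\begin{lemma}\label{lem:gamma}
Let $\pi$ be the irreducible polynomial representation of $\GL_n(\C)$ with highest weight $\mu$. Then $\E\,\pi(Z^*Z)=[m]_\mu\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
The law of $Z^*Z$ is invariant under unitary conjugation, so the operator is a scalar by Schur's lemma. By Gram--Schmidt, $Z^*Z=T^*T$ with $T$ upper triangular. The squares $t_{ii}^2$ of the diagonal entries are independent gamma variables of shape $m-i+1$. Let $\xi$ be a highest weight vector of norm one for a $\mathrm U(n)$-invariant inner product. Then the scalar is
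\[
\E\|\pi(T)\xi\|^2=\prod_i\E\,t_{ii}^{2\mu_i}=[m]_\mu.\qedhere
\]
\end{proof}

\subsubsection{Duplication}
Applying Legendre's duplication formula to each factor of $[m]_{2\lambda}$ gives
\begin{equation}\label{eq:duplication}
[m]_{2\lambda}=4^{|\lambda|}\,(\tfrac m2)_\lambda\,(\tfrac{m+1}2)_\lambda .
\end{equation}
Because of this, the real Bessel function is also an integral over the \emph{complex} Stiefel manifold. The next proposition is equivalent to the Faraut--Kor\'anyi formula for the norm on the Shilov boundary~\cite{FK}. We include a proof.

\begin{proposition}\label{prop:coe}
For $m\ge n$ and real symmetric $Y$,
\[
\E\,e^{2\re\tr(YU^\T U)}=\Bes(\tfrac{m+1}2;Y^2).
\]
\end{proposition}

\begin{proof}
The laws of $U^\T U$ and of $Z^\T Z$ are invariant under $S\mapsto k^\T Sk$ for $k\in\mathrm U(n)$. Hence the spaces $\mathcal P_\lambda$ are mutually orthogonal for both laws. By Schur's lemma there are constants $\kappa_\lambda$ such that $\E|p(U^\T U)|^2=\kappa_\lambda\|p\|^2$ for $p\in\mathcal P_\lambda$. By \eqref{eq:fischer},
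\begin{equation}\label{eq:kappa}
\E\,e^{2\re\tr(YU^\T U)}=\sum_\lambda\kappa_\lambda\frac{C_\lambda(Y^2)}{|\lambda|!}.
\end{equation}

Let $R=(Z^*Z)^{1/2}$, so that $Z^\T Z=R^\T(U^\T U)R$. The operator $\pi(R)$ is self-adjoint. Lemma~\ref{lem:gamma} therefore gives, for $p\in\mathcal P_\lambda$,
\[
\E|p(Z^\T Z)|^2=\kappa_\lambda\,\E\|\pi(R)p\|^2=\kappa_\lambda\,[m]_{2\lambda}\,\|p\|^2 .
\]
Consequently, for small $Y$,
\[
\sum_\lambda\kappa_\lambda[m]_{2\lambda}\frac{C_\lambda(Y^2)}{|\lambda|!}=\E\,e^{2\re\tr(YZ^\T Z)}=\det(1-4Y^2)^{-m/2}.
\]
For the last equality, take $Y$ diagonal and use $\E\,e^{2y\re\zeta^2}=(1-4y^2)^{-1/2}$ for each entry $\zeta$ of $Z$. Comparing with \eqref{eq:binomial} and using \eqref{eq:duplication}, we find $\kappa_\lambda=1/(\frac{m+1}2)_\lambda$. Substituting this into \eqref{eq:kappa} completes the proof.
\end{proof}

\subsection{The real gamma factor}

Let $\G_c$ be the operator on symmetric power series defined by $\G_cC_\lambda=(c)_\lambda C_\lambda$. It is invertible over the field $\Q(c)$. By \eqref{eq:wishart}, for a symmetric polynomial $\phi$,
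\begin{equation}\label{eq:G}
\G_{N/2}\,\phi(Y)=\E\,\phi(\tfrac12YG^\T G).
\end{equation}
We show that $\mathcal Q_c$ is the quotient of two neighboring gamma factors. In terms of eigenvalues, $\mathcal Q_c$ is the Baxter operator for zonal polynomials, and its spectrum is known from~\cite{KMS}.

\begin{proposition}\label{prop:quotient}
For $\re c>n/2$, we have $\G_c\,\mathcal Q_c=\G_{c-1/2}$ on symmetric polynomials.
\end{proposition}

\begin{proof}
Let $\phi$ be a symmetric polynomial. Then $\mathcal Q_c\phi$ is an $\mathrm O(n)$-invariant polynomial on real symmetric matrices, so it is again a symmetric polynomial. Its coefficients are rational in $c$, because the moments of the measure defining $\mathcal Q_c$ are. We may therefore assume that $c=N/2$ for an integer $N>n$.

Write $G=HR$ with $R=(G^\T G)^{1/2}$, and let $v^\T$ be the last row of $H$. The vector $v$ is distributed as the first $n$ coordinates of a uniform unit vector in $\R^N$. This is the measure defining $\mathcal Q_c$. Let $G_1$ be obtained from $G$ by deleting the last row. Then $G_1^\T G_1=R(1-vv^\T)R$, and \eqref{eq:G} gives
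\[
\G_{c-1/2}\,\phi(Y)=\E\,\phi\big(\tfrac12RYR\,(1-vv^\T)\big)=\E\,(\mathcal Q_c\phi)(\tfrac12RYR)=\G_c\mathcal Q_c\phi(Y).\qedhere
\]
\end{proof}

\subsection{The square of the Bessel function}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Put $F(Y)=\Bes(c;Y)$. We claim that
\begin{equation}\label{eq:both}
\G_c(F^2)(Y)=e^{2\tr Y}F(Y^2)=\G_{c-1/2}\,\phi(Y)
\end{equation}
as power series in $Y$. All coefficients are rational in $c$, so we may assume that $c=N/2$ for an integer $N>n$. It suffices to compare values at positive definite $Y$. The series $F^2$ and $\phi$ have non-negative coefficients, so \eqref{eq:G} applies to them by monotone convergence.

Put $M=\sqrt2\,GY^{1/2}$. Then $\frac14M^\T M$ has the same eigenvalues as $\frac12YG^\T G$. For a fixed real matrix $A$ of the same size as $M$, we have
\begin{equation}\label{eq:gaussian}
\E\,e^{\tr M^\T A}=e^{\tr(YA^\T A)}.
\end{equation}

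Let $H_1,H_2$ be uniform on $V_{N,n}$, independent of each other and of $G$. By \eqref{eq:stiefel}, and by \eqref{eq:gaussian} with $A=H_1+H_2$,
\[
\G_c(F^2)(Y)=\E\,e^{\tr M^\T(H_1+H_2)}=e^{2\tr Y}\,\E\,e^{\tr((2H_1Y)^\T H_2)}=e^{2\tr Y}F(Y^2).
\]
In the last step we applied \eqref{eq:stiefel} to $H_2$.

For the other equality, put $m=N-1=2c-1$, and let $G$ and $M$ now have $m$ rows. Take $U$ independent of $G$. The real matrix $A=U+\overline U$ satisfies $A^\T A=2+2\re(U^\T U)$. By \eqref{eq:cstiefel}, \eqref{eq:gaussian} and Proposition~\ref{prop:coe},
\[
\G_{c-1/2}\,\phi(Y)=\E\,e^{\tr M^\T(U+\overline U)}=e^{2\tr Y}\,\E\,e^{2\re\tr(YU^\T U)}=e^{2\tr Y}F(Y^2).
\]
This proves \eqref{eq:both}.

Now let $\re c>n/2$. Then $\G_c$ is invertible. By \eqref{eq:both} and Proposition~\ref{prop:quotient}, the homogeneous components of $F^2$ are obtained by applying $\mathcal Q_c$ to those of $\phi$. Since $\phi$ is entire, we may sum them under the integral.
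\end{proof}

\begin{remark}
The first equality in \eqref{eq:both} is a case of Herz's matrix version of Weber's integral~\cite{Herz}. The comparison between $\mathrm O(m+1)$ and the symmetric unitary matrices of size $m$ is related to the identities for singular values of Bornemann--Forrester~\cite{BF}.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Determinantal formulas}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
Both sides are holomorphic in $c$, so we may take $c$ real. We may also take $X$ diagonal. Then
\[
\det\big(z-X(1-vv^\T)\big)=z\det(z-X)\Big(\frac{1-|v|^2}{z}+\sum_{j=1}^n\frac{v_j^2}{z-x_j}\Big).
\]
Under the measure defining $\mathcal Q_c$, the vector $(v_1^2,\dots,v_n^2,1-|v|^2)$ has the Dirichlet distribution with parameters $(\frac12,\dots,\frac12,c-\frac n2)$. By \eqref{eq:da}, the eigenvalues $z_j\in(x_{j+1},x_j)$ of $X(1-vv^\T)$ have the density
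\[
\Omega^{-1}\prod_{i<j}(z_i-z_j)\prod_{j=1}^n\frac{z_j^{\,c-\frac n2-1}}{\sqrt{|\det(z_j-X)|}} .
\]
Insert this into Theorem~\ref{thm:square}. By \eqref{eq:hermitian},
\[
\phi(z_1,\dots,z_n)\prod_{i<j}(z_i-z_j)=\det\big(z_j^{\,n-i}\,\Bes(2c-i;4z_j)\big)_{i,j=1}^n .
\]
The variable $z_j$ occurs only in the $j$th column. Integrating column by column gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
By induction, $u_k^{(j)}$ is a homogeneous polynomial of degree $k+j$ in $X$, and it vanishes if $k+j<0$. The quotients $(c+k-\frac r2)/(c+k)$ are bounded in $k$. Hence there is a constant $L$, locally bounded in $c$, such that
\begin{equation}\label{eq:growth}
|u_k^{(j)}|\le(L\|X\|)^{k+j}\qquad(k\ge-j).
\end{equation}
The right-hand side of the theorem is therefore an entire function of the eigenvalues and is holomorphic in $c$. So we may assume that $c>n/2$ and that $X$ is as in Theorem~\ref{thm:bessel}.

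For $k\ge-n$, put $\mu_k^{(j)}=\int_{x_{j+1}}^{x_j}z^{c+k-1}|g(z)|^{-1/2}\,dz$. On each interval,
\[
\frac{d}{dz}\big(z^{c+k}|g|^{1/2}\big)=\pm z^{c-1}|g|^{-1/2}\sum_{r=0}^n(-1)^re_r\Big(c+k-\frac r2\Big)z^{k-r}.
\]
For $k\ge0$, the function $z^{c+k}|g|^{1/2}$ vanishes at both endpoints. Thus $\mu^{(j)}$ satisfies \eqref{eq:recurrence}, and so
\begin{equation}\label{eq:change}
\mu^{(j)}=\sum_{l=1}^n\mu_{-l}^{(j)}\,u^{(l)},\qquad \det\big(\mu_{-l}^{(j)}\big)_{l,j=1}^n=\Omega .
\end{equation}
The value of the determinant is \eqref{eq:da1}. In Theorem~\ref{thm:bessel}, expand $\Bes(2c-i;4z)$ in powers of $z$ and substitute \eqref{eq:change}. The factor $\Omega$ cancels the prefactor.
\end{proof}

\subsection{The Br\'ezin--Gross--Witten integral}

\begin{proof}[Proof of Theorem~\ref{thm:bgw}]
By \eqref{eq:stiefel}, the integral is $\Bes(N/2;X)$ with $x_j=s_j^2/4$. First let $N>n$ be any real number. In Theorem~\ref{thm:bessel}, substitute $z=t^2/4$ and use
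\[
\Bes(N-i;t^2)=\Gamma(N-i)\,t^{i+1-N}I_{N-i-1}(2t).
\]
This gives the stated formula, without the Kronecker term, with the constant
\[
\frac{2^n\,\Gamma(\frac N2)\prod_{i=1}^n\Gamma(N-i)}{\pi^{n/2}\,\Gamma(\frac{N-n}2)}.
\]
This constant equals $A_{N,n}$, by the duplication formula for $\Gamma(N-n)$.

Now let $N=n+\epsilon$ and $\epsilon\to0^+$. Dominated convergence applies to every entry except the one with $i=j=n$. In that entry,
\[
I_{\epsilon-1}(2t)-\frac{t^{\epsilon-1}}{\Gamma(\epsilon)}\longrightarrow I_{-1}(2t)
\]
uniformly on $[0,s_n]$. The measure $t^{\epsilon-1}dt/\Gamma(\epsilon)$ tends to the unit mass at $0$, and its density tends to zero uniformly away from $0$. It contributes the term $1/(s_1\cdots s_n)$.
\end{proof}

\section{The functions of Gauss and Kummer}\label{sec:gauss}

In this section we prove Theorem~\ref{thm:gauss}. We introduce a quotient of two determinants, compute it when the hypergeometric series terminate, and then pass to general parameters.

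Put $d=a+b+\frac12$ and
\[
P_i(z)=z^{-i}\,\Gau(2a-i,2b-i;2c-2i;z)\qquad(i\in\Z).
\]
Write $g(z)^{-1/2}=\sum_{l\ge0}q_l(X)z^{-l}$, where $q_l$ is homogeneous of degree $l$. We identify a sequence $(w_k)$ with the linear functional $z^k\mapsto w_k$, and we apply functionals to series term by term. Unless stated otherwise, $a,b,c$ are real and
\begin{equation}\label{eq:generic}
|c-a-b|<\tfrac12,\qquad 2c\notin\Z,\qquad d\notin\Z .
\end{equation}

\subsection{Jacobi polynomials}\label{sec:jacobi}
Suppose in this subsection only that $2a=-M$ for an integer $M\ge0$, and that
\begin{equation}\label{eq:alphabeta}
\alpha=2-M-2b>1,\qquad\beta=2-2(c-a-b)>1.
\end{equation}
Let $p_k(t)$ be the monic orthogonal polynomials for the weight $t^{\alpha-2}(1-t)^{\beta-2}$ on $[0,1]$. Then
\[
p_k(t)=t^k\,\Gau(-k,\,2-k-\alpha;\,4-2k-\alpha-\beta;\,1/t).
\]
Hence $P_i(z)=z^Mp_{M+i}(1/z)$ for $i\ge-M$.

We deduce two identities of Laurent series over $\Q(a,b,c)$:
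\begin{gather}
z^{-1}P_i\in P_{i+1}+\operatorname{span}(P_i,P_{i-1})\qquad(i\in\Z),\label{eq:threeterm}\\
z^{-i}\,\Gau(2a-i,2b-i;2c-i;z)\in P_i+\operatorname{span}(P_0,\dots,P_{i-1})\qquad(i\ge0).\label{eq:contiguous}
\end{gather}
For the special parameters above, with $M$ large, \eqref{eq:threeterm} is the three-term recurrence. The left-hand side of \eqref{eq:contiguous} then corresponds, if $\beta>i+1$, to the monic polynomial of degree $M+i$ for the weight $t^{\alpha-2}(1-t)^{\beta-2-i}$. With respect to the original weight, this polynomial is orthogonal to all polynomials of degree less than $M$. This gives \eqref{eq:contiguous} for these parameters.

In both identities, the coefficients of the linear combination are rational functions determined by the first few terms in $z$. Every remaining coefficient of the difference is a rational function of $(a,b,c)$. It vanishes on an open subset of the plane $2a=-M$ for all large $M$, so it is zero.

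\subsection{A quotient of determinants}
For $k\ge0$, put
\[
R_k(z)=\sum_{r=0}^n(-1)^re_r\,z^{k-r}\Big(\big(c+k-\tfrac r2\big)-\big(d+k-\tfrac r2\big)z\Big).
\]
These Laurent polynomials satisfy
\begin{equation}\label{eq:exact}
z^{c-1}(1-z)^{d-c-1}g^{-1/2}R_k=\frac{d}{dz}\big(z^{c+k}(1-z)^{d-c}g^{1/2}\big).
\end{equation}
Let $\mathcal L$ be the space of functionals on $z^{-n}\C[z]$ that vanish on every $R_k$. The top term of $R_k$ is $-(d+k)z^{k+1}$. Hence $\mathcal L$ has dimension $n+1$, and its elements are determined by their values at $1,z^{-1},\dots,z^{-n}$.

For small $X$ we construct a basis of $\mathcal L$. Put $\omega(z^k)=(c)_k/(d)_k$ for $k\in\Z$, and define
\[
\ell_0(p)=\omega\big(g^{-1/2}p\big),\qquad\ell_j(p)=u^{(j)}\big((1-z)^{d-c-1}p\big)\quad(1\le j\le n).
\]
We have $\omega(z^k)=O((1+|k|)^{c-d})$. For small $X$ we also have $q_l=O(2^{-l})$, and $u_k^{(j)}=O(2^{-k})$ by \eqref{eq:growth}. So these series converge absolutely. As $k\to\infty$,
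\begin{equation}\label{eq:asymptotics}
\ell_0(z^k)\sim\frac{\Gamma(d)}{\Gamma(c)}\det(1-X)^{-1/2}\,k^{c-d},\qquad\ell_j(z^k)=O(2^{-k})\quad(j\ge1).
\end{equation}

The series $g^{-1/2}R_k$ is the image of $z^kg^{1/2}$ under the operator
\[
z^l\mapsto(c+l)z^l-(d+l)z^{l+1},
\]
and $\omega$ vanishes on the image of this operator. The series $(1-z)^{d-c-1}R_k$ is the image of $z^k(1-z)^{d-c}$ under the operator
\[
z^l\mapsto\sum_r(-1)^re_r\big(c+l-\tfrac r2\big)z^{l-r},
\]
and $u^{(j)}$ vanishes on its values for $l\ge0$ by \eqref{eq:recurrence}. Thus every $\ell_j$ lies in $\mathcal L$. At $X=0$ the matrix $(\ell_j(z^{-i}))_{i,j=0}^n$ is unitriangular, so the $\ell_j$ form a basis for small $X$.

The $k$th coefficient of $P_i$ is $O(k^{2(a+b-c)-1})$, and $2(a+b-c)-1+c-d<-1$. Hence the series $\ell_j(P_i)$ converge absolutely and uniformly for small $X$. Define
\[
\Delta(X)=\frac{\det\big(\ell_j(P_i)\big)_{i,j=0}^n}{\det\big(\ell_j(z^{-i})\big)_{i,j=0}^n}.
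\]
This function is holomorphic near $X=0$. It does not change if the $\ell_j$ are replaced by another basis of $\mathcal L$. At $X=0$ both matrices are triangular. By Watson's theorem~\cite[Section 3.3]{Bailey},
\begin{align}
\Delta(0)=\omega(P_0)&={}_3F_2(2a,2b,c;\,2c,d;\,1)\notag\\
&=\frac{\sqrt\pi\,\Gamma(c+\frac12)\,\Gamma(d)\,\Gamma(c-a-b+\frac12)}{\Gamma(a+\frac12)\,\Gamma(b+\frac12)\,\Gamma(c-a+\frac12)\,\Gamma(c-b+\frac12)}=:W(a,b,c).\label{eq:watson}
\end{align}

\begin{proposition}\label{prop:delta}
For small $X$, we have $\Delta(X)=W(a,b,c)\,\Gau(a,b;c;X)^2$.
\end{proposition}

We prove this first for terminating series. The operator $\mathcal D$ below is of the kind used in~\cite{Widom, AFNM} to compare symplectic and unitary ensembles.

\begin{lemma}\label{lem:terminating}
Assume \eqref{eq:generic} and \eqref{eq:alphabeta}, with $2a=-M$ for an integer $M\ge1$. If $M$ is odd, then $\Delta=0$. If $M$ is even, then $\Delta(X)=W(a,b,c)\,\Gau(a,b;c;X)^2$.
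\end{lemma}

\begin{proof}
Put $t=1/z$ and $w(t)=t^{\alpha-1}(1-t)^{\beta-1}\det(1-tX)$. Define an operator $\mathcal D$ on polynomials by
\[
t^{\alpha-2}(1-t)^{\beta-2}\,\mathcal Dp=2wp'+w'p .
\]
Explicitly,
\[
\mathcal Dt^l=\sum_{r=0}^n(-1)^re_r\,t^{l+r}\big((2l+r+\alpha-1)-(2l+r+\alpha+\beta-2)t\big).
\]
It follows that $z^M\mathcal Dt^{M-1-k}=2R_k$ for $0\le k<M$.

Let $V$ be the space of polynomials in $t$ of degree at most $M+n$, and let $\det_V$ be the determinant in the monomial basis. Multiplication by $z^M$ identifies $\mathcal L$ with the dual of $V/\operatorname{span}(\mathcal D1,\dots,\mathcal Dt^{M-1})$. Therefore
\[
\Delta(X)=\frac{\det_V(\mathcal D1,\dots,\mathcal Dt^{M-1},\,p_M,\dots,p_{M+n})}{\det_V(\mathcal D1,\dots,\mathcal Dt^{M-1},\,t^M,\dots,t^{M+n})}.
\]
The denominator is triangular and equals $\prod_{l=0}^{M-1}(2l+\alpha-1)$, which does not depend on $X$. The numerator is the determinant, on the polynomials of degree less than $M$, of $\mathcal D$ followed by the orthogonal projection to that space. So, up to a factor independent of $X$, $\Delta(X)$ is the determinant of the matrix with entries
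\[
\int_0^1t^k\,(\mathcal Dt^l)\,t^{\alpha-2}(1-t)^{\beta-2}\,dt=(l-k)\int_0^1t^{k+l-1}w(t)\,dt\qquad(0\le k,l<M).
\]
Here we integrated by parts. This matrix is skew-symmetric, which settles the case of odd $M$.

Let $M=2N$. By de Bruijn's formula~\cite{deBruijn}, the Pfaffian of the matrix is
\[
\frac1{N!}\int_{[0,1]^N}\prod_{k<l}(t_k-t_l)^4\prod_{l=1}^Nw(t_l)\,dt_1\cdots dt_N .
\]
It remains to show that the mean of $\prod_l\det(1-t_lX)$ for the Selberg weight
\[
\prod_{k<l}(t_k-t_l)^4\prod_lt_l^{\alpha-1}(1-t_l)^{\beta-1}
\]
is $\Gau(-N,b;c;X)$. This is a form of Kaneko's formula~\cite{Kaneko}, and we check the parameters.

Let $J_\mu$ be the Jack polynomial in $N$ variables attached to this weight, normalized by $J_\mu(1,\dots,1)=1$. By the dual Cauchy identity~\cite[Chapter 12]{Forrester}, the product $\prod_l\det(1-t_lX)$ is a linear combination of the terms $C_\lambda(X)J_{\lambda'}(t)$, where $\lambda'$ is the conjugate partition. Setting every $t_l=1$ and using \eqref{eq:binomial}, we see that the coefficients are $(-N)_\lambda/|\lambda|!$. By the Kadell--Kaneko integral~\cite{Kadell, Kaneko}, the mean of $J_{\lambda'}$ is
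\[
\prod_{(i,j)\in\lambda}\frac{\alpha+2(N-j)+i-1}{\alpha+\beta+2(2N-j-1)+i-1}
=\prod_{(i,j)\in\lambda}\frac{b+j-1-\frac{i-1}2}{c+j-1-\frac{i-1}2}=\frac{(b)_\lambda}{(c)_\lambda}.
\]
Thus $\Delta(X)$ is a constant multiple of $\Gau(-N,b;c;X)^2$. The constant is $\Delta(0)=W(a,b,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
Write $W=W(a,b,c)$ and $W'=W(a-\frac12,b-\frac12,c-1)$. Shifting the parameters in \eqref{eq:watson} gives
\begin{equation}\label{eq:shifted}
\omega(P_i)=\frac{(c)_{-i}}{(d)_{-i}}\,W\big(a-\tfrac i2,\,b-\tfrac i2,\,c-i\big)\qquad(i\in\Z).
\end{equation}
This lies in $\Q(a,b,c)\,W$ for even $i$ and in $\Q(a,b,c)\,W'$ for odd $i$. By \eqref{eq:threeterm}, every Taylor coefficient of
\[
\ell_0(P_i)=\sum_{l\ge0}q_l(X)\,\omega(z^{-l}P_i)
\]
is a combination of $W$ and $W'$ over $\Q(a,b,c)$. All other entries of the two determinants have Taylor coefficients in $\Q(a,b,c)$. This is because $q_l$ and $u_k^{(j)}$ are homogeneous, so each coefficient is a finite sum. Hence
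\[
\Delta=W\Delta_0+W'\Delta_1,
\]
where $\Delta_0$ and $\Delta_1$ are power series in $X$ over $\Q(a,b,c)$. They collect the even and the odd terms of \eqref{eq:shifted}, respectively.

Fix one Taylor coefficient. It involves finitely many rational functions, and for all large $M$ these are defined at the generic point of the plane $2a=-M$. On this plane, Lemma~\ref{lem:terminating} applies on a non-empty open set.
\begin{itemize}
\item If $M$ is odd, then generically $W=0$ and $W'\ne0$. So the coefficient of $\Delta_1$ vanishes on the plane.
\item If $M$ is even, then generically $W'=0$ and $W\ne0$. So the coefficient of $\Delta_0-\Gau(a,b;c;X)^2$ vanishes on the plane.
\end{itemize}
A rational function that vanishes on infinitely many planes is zero. Therefore
\begin{equation}\label{eq:parity}
\Delta_0=\Gau(a,b;c;X)^2,\qquad\Delta_1=0.
\end{equation}
The proposition follows for generic parameters, and for all parameters satisfying \eqref{eq:generic} by continuity.
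\end{proof}

\subsection{The integral formula}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Both sides are meromorphic in the parameters and real analytic in $x_1,\dots,x_n$. So we may assume that \eqref{eq:generic} holds, that $c>n/2$, and that $X$ is small. For $0\le j\le n$, define
\[
\nu_j(p)=\int_{x_{j+1}}^{x_j}p(z)\,z^{c-1}(1-z)^{d-c-1}\,|g(z)|^{-1/2}\,dz .
\]
By \eqref{eq:exact}, these functionals lie in $\mathcal L$. By \eqref{eq:da2} they form a basis, and $\det(\nu_j(z^{-i}))$ is known. The series $P_i$ may be integrated term by term, since $\nu_j(z^k)=O(k^{c-d})$. Proposition~\ref{prop:delta} now gives
\[
\det\big(\nu_j(P_i)\big)=W(a,b,c)\,\Omega\,\frac{\Gamma(c)\Gamma(d-c)}{\Gamma(d)}\det(1-X)^{a+b-c}\;\Gau(a,b;c;X)^2 .
\]
By \eqref{eq:contiguous}, the left-hand side is the determinant in the theorem. The value of $B$ follows from
\[
\Gamma(d-c)\,\Gamma(c-a-b+\tfrac12)=\frac{\pi}{\cos\pi(c-a-b)}.\qedhere
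\]
\end{proof}

\subsection{Power series formulas}
We now let $a,b,c$ be indeterminates. By \eqref{eq:threeterm}, the span of the $P_i$ is stable under multiplication by $z^{-1}$. Define a functional $\omega^+$ on this span by $\omega^+(P_{2l+1})=0$ and
\[
\omega^+(P_{2l})=\frac{(c)_{-2l}\,(c+\frac12)_{-2l}}{(a+\frac12)_{-l}\,(b+\frac12)_{-l}\,(c-a+\frac12)_{-l}\,(c-b+\frac12)_{-l}}\qquad(l\in\Z).
\]
For the Kummer function, put $P_i^\infty=z^{-i}\,\Kum(2a-i;2c-2i;2z)$. Define $\omega^\infty(P_{2l+1}^\infty)=0$ and
\[
\omega^\infty(P^\infty_{2l})=(-1)^l\frac{(c)_{-2l}\,(c+\frac12)_{-2l}}{(a+\frac12)_{-l}\,(c-a+\frac12)_{-l}}.
\]
The span of the $P_i^\infty$ is also stable under $z^{-1}$, as the proof below shows.

\begin{theorem}\label{thm:formal}
The following identities of formal power series in $X$ hold.
\begin{enumerate}
\item $\det(1-X)^{a+b-c}\,\Gau(a,b;c;X)^2=\det(m_{ij})_{i,j=0}^n$, where
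\[
m_{i0}=\sum_{l\ge0}q_l(X)\,\omega^+(z^{-l}P_i),\qquad m_{ij}=u^{(j)}\big((1-z)^{a+b-c-\frac12}P_i\big)\quad(j\ge1).
\]
\item $e^{-\tr X}\,\Kum(a;c;X)^2=\det(m^\infty_{ij})_{i,j=0}^n$, where
\[
m^\infty_{i0}=\sum_{l\ge0}q_l(X)\,\omega^\infty(z^{-l}P_i^\infty),\qquad m^\infty_{ij}=u^{(j)}\big(e^{-z}P_i^\infty\big)\quad(j\ge1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:shifted}, we have $\omega(P_{2l})=W\omega^+(P_{2l})$. Hence $\Delta_0=\det(m_{ij})/\det(\ell_j(z^{-i}))$. In view of \eqref{eq:parity}, the first part amounts to
\[
\det\big(\ell_j(z^{-i})\big)=\det(1-X)^{a+b-c}.
\]
The Taylor coefficients of both sides are rational in the parameters. So we may work in the setting of the proof of Theorem~\ref{thm:gauss}.

By \eqref{eq:change}, the functionals $\nu_1,\dots,\nu_n$ are combinations of $\ell_1,\dots,\ell_n$, and the transition matrix has determinant $\Omega$. As $k\to\infty$,
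\[
\nu_0(z^k)\sim\Gamma(d-c)\det(1-X)^{-1/2}\,k^{c-d}.
\]
By \eqref{eq:asymptotics}, the coefficient of $\ell_0$ in $\nu_0$ is therefore $\Gamma(c)\Gamma(d-c)/\Gamma(d)$. The required identity now follows from \eqref{eq:da2}.

For the second part, replace $X$ by $X/b$ and let $b\to\infty$. Coefficient by coefficient,
\[
b^{-i}P_i(z/b)\to P_i^\infty(z),\qquad(1-z/b)^{a+b-c-\frac12}\to e^{-z},\qquad b^{-i}\omega^+(P_i)\to\omega^\infty(P_i^\infty).
\]
The coefficients of the rescaled relation \eqref{eq:threeterm} are determined by the first three terms in $z$. So they converge as well, and the $P_i^\infty$ satisfy a relation of the same form. By the homogeneity of $q_l$ and $u_k^{(j)}$, it follows that $b^{j-i}m_{ij}(X/b)\to m_{ij}^\infty(X)$. The powers of $b$ cancel in the determinant, and the left-hand side of the first part tends to $e^{-\tr X}\,\Kum(a;c;X)^2$.
\end{proof}

\end{document}
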